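\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{A periodic orbit formula for quantum reactions through non-integrable transition states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cumulative reaction probability determines the rate of a quantum reaction. It is known to be a sum over the resonant tori of the transition state if the Hamiltonian is replaced by an integrable normal form. In this letter a periodic orbit formula is proved for the exact cumulative reaction probability, with an error bound and without a normal form or integrability. Each periodic orbit contributes its usual trace formula amplitude times $(u/2)/\sinh(u/2)$, where $u$ is its instability exponent in the reaction direction. Under further conditions on long orbits, the sum over all periods converges absolutely and holds at an energy resolution given by any power of $\hbar$.
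\end{abstract}

\maketitle

\emph{Introduction.---}
A chemical reaction is typically controlled by a bottleneck in phase space, and transition state theory obtains the rate from the flux through it. For two degrees of freedom the bottleneck is organized by an unstable periodic orbit \cite{PM73}. For $d=1+f$ degrees of freedom this role is played by a \emph{normally hyperbolic invariant manifold} (NHIM) \cite{HPS,WWJU01}, which is an energy surface of a subsystem with $f$ degrees of freedom, the `activated complex'. In quantum mechanics the flux is replaced by the cumulative reaction probability $N(E)$. Near a saddle with non-resonant frequencies it can be approximated by a quantum normal form \cite{QNF}. From this approximation Schubert, Waalkens, Goussev and Wiggins \cite{SWGW} derived an absolutely convergent sum of Berry-Tabor type \cite{BT} for $n(E)=\ud N/\ud E$.

Their formula describes the truncated normal form. At a fixed energy above the saddle the neglected terms do not vanish as $\hbar\to0$, and generically they break the resonant tori into isolated orbits \cite{Robinson}. The recent formal extension to out-of-time-order correlators \cite{Wiggins26} uses the same integrable normal form. Creagh's reaction operator \cite{Creagh} allows a non-integrable bath, but rests on a formal normal form with a conserved reaction action. For point contacts, tunneling was linked to the instability of periodic orbits in \cite{Stafford}. The rigorous results on NHIMs known to us concern resonances and decay \cite{GS,NZ} or wave packets \cite{Taboada}, and do not give $N(E)$. Rigorous versions \cite{DG,CRR,Moy} of Gutzwiller's formula \cite{Gutzwiller} do not apply either, since $N(E)$ involves a projector defined by an infinite time limit, whose classical counterpart jumps on the periodic orbits.

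In this letter we prove a periodic orbit formula for the exact $N(E)$, at energies which need not be close to a saddle. It covers isolated orbits, stable or unstable within the NHIM, as well as families, and it contains the terms of \cite{SWGW} as a special case.

\emph{The phase space representation of the activated complex and the computation of reaction rates.---}
We write $z=(q,p)$ and $q=(q_0,q')\in\mathbb{R}^{1+f}$ with $f\ge1$, and consider
\begin{equation}
H=\tfrac12p^2+V(q)+H_c(q,p)\,.
\end{equation}
The potential is smooth, has bounded derivatives of order two and higher, and satisfies $V\ge c|q'|-C$. The term $H_c$ is real, smooth and compactly supported, so $H$ is arbitrary in the interaction region. In the product channel $q_0\ge L$ and the reactant channel $q_0\le-L$ we require $H=H_\pm=p^2/2+V_\pm(q')$. Throughout, $c$ and $C$ are positive constants, independent of $\hbar$, which may change from line to line.

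Let $\Phi^t$ be the flow and $X_H$ its vector field. For energies in a closed interval around $E$, and some $0<\alpha\le1$, we assume the following.

(A1) The activated complex $K$ is a compact invariant symplectic $C^{1,\alpha}$ manifold of dimension $2f$ without equilibria. Its symplectic normal bundle splits into continuous invariant line bundles $E^u$ and $E^s$, and for $t\ge0$
\begin{equation}\label{eq:rates}
\|\ud\Phi^{-t}|_{E^u}\|+\|\ud\Phi^{t}|_{E^s}\|\le C\ue^{-\lambda t},\qquad
\|\ud\Phi^{\pm t}|_{TK}\|\le C\ue^{\mu t},\qquad \lambda>\max(1,f-1)\,\mu>0\,.
\end{equation}

(A2) $K$ lies in a dividing surface $\cD=\{\zeta=0\}$, where $\zeta\in C^{1,\alpha}$ equals $q_0$ outside a compact subset of $\{|q_0|<L\}$, and $\ud\zeta$ and $\ud H$ are independent on $\cD$. The surface is oriented as at a potential barrier: at each point of $K$ there are $e^u\in E^u$ and $e^s\in E^s$ with $\ud\zeta(e^u)>0>\ud\zeta(e^s)$ and $(\ud q\wedge\ud p)(e^u,e^s)=1$.

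(A3) Trajectories through $\cD\setminus K$ escape to $|q_0|=\infty$ in both time directions. Those on the unstable manifold $W^u$ of $K$, but not in $K$, escape in forward time.

The NHIM is $K_E=K\cap\{H=E\}$. For $d\le3$, condition \eqref{eq:rates} is just normal hyperbolicity with uniform rates. Slightly above a saddle of a potential it holds for every $d$, with or without resonances, because $\mu$ is then as small as we like.

Let $\hat H$ be the Weyl quantization of $H$, $U(t)=\ue^{-\ui t\hat H/\hbar}$ and $A(t)=U(-t)AU(t)$. The sum of all transmission probabilities is given by the exact formula \cite{Miller}
\begin{equation}
N(E)=2\pi\hbar\tr\big[\delta(E-\hat H)FP\big]\,,\qquad F=\tfrac{\ui}{\hbar}[\hat H,\theta]\,.
\end{equation}
Here $\theta(q_0)$ rises smoothly from $0$ to $1$ in $|q_0|<L$. The operator $P$ commutes with $\hat H$ and projects onto the states which leave through the product channel, i.e. onto the range of $\lim_{t\to\infty}U(-t)\ue^{-\ui t\hat H_+/\hbar}$ on $p_0>0$.

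As usual for trace formulas, we average with a function $\varphi(s)=(2\pi)^{-1}\int\hat\varphi(t)\ue^{-\ui st}\ud t$, where $\hat\varphi$ is smooth and compactly supported:
\begin{equation}\label{eq:avg}
\langle N\rangle_\varphi:=\int\varphi\Big(\frac{E'-E}{\hbar}\Big)N(E')\frac{\ud E'}{\hbar}=2\pi\tr[GFP]\,,\qquad
G=\frac1{2\pi}\int\hat\varphi(t)\ue^{\ui Et/\hbar}U(t)\,\ud t\,.
\end{equation}

\emph{A periodic orbit formula for the cumulative reaction probability.---}
Our first aim is to replace $P$ by an operator which involves only times short enough for linearization. We fix a small $\kappa>0$, then a large $\kappa_1$, and finally a small $\epsilon\in(0,\kappa)$, and set
\[
m_0=\lfloor\kappa|\ln\hbar|\rfloor,\qquad m_1=\lfloor\kappa_1|\ln\hbar|\rfloor,\qquad \delta_0=\hbar^{1/2-\epsilon},\qquad\delta=\hbar^{1/2-2\epsilon}.
\]
We write $\rho$ for any length $\hbar^{1/2-C\kappa}$ with $C$ independent of $\kappa$, and $\eta$ for any exponent which tends to zero with $\epsilon$.

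Let $\mathsf T_z$ be the Weyl translation by $z$, and $|z\rangle=\mathsf T_z|0\rangle$ the standard coherent state. We use two known results. The first \cite{Tataru} is that for bounded $t$ and every $l$,
\begin{equation}\label{eq:kernel}
|\langle z'|U(t)|z\rangle|\le C_l\big(1+|z'-\Phi^tz|/\sqrt\hbar\big)^{-l}.
\end{equation}
The second \cite{CR} is that expanding $H$ to second order about the trajectory of $y$ changes $U(t)|z\rangle$ by $O(\rho^3\ue^{C|t|}/\hbar)$ if $|z-y|\le\rho$. By superposition, on normalized states localized within $\rho$ of $y$ and for $|t|\le m_0+C$,
\begin{equation}\label{eq:lin}
U(t)=\ue^{\ui\mathcal S_t/\hbar}\,\mathsf T_{\Phi^ty}\,\hat M_t\,\mathsf T_y^{-1}+O(\hbar^{1/2-C\kappa})\,.
\end{equation}
Here $\hat M_t$ is the metaplectic operator of $\ud\Phi^t(y)$, and on a closed orbit the real phase is $\mathcal S_t=\oint p\,\ud q-tH(y)$.

(i) \emph{Chains.} As in \cite{FT}, we identify a state $\psi$ with the function $\langle z|\psi\rangle$ in $L^2(\ud z/(2\pi\hbar)^d)$, and we extend operators by zero. We denote multiplication by the characteristic function of a set $X$ by $1_X$. By \eqref{eq:kernel} and Schur's test, cutting the kernel of $U(t)$ down to $|z'-\Phi^tz|\le\delta_0$ changes it by $O(\hbar^\infty)$ in norm. In a product of $O(|\ln\hbar|)$ factors $U(1)$, therefore, only \emph{chains} contribute, i.e. sequences with $|z_{i+1}-\Phi^1z_i|\le\delta_0$. A factor $G$ adds one step of bounded duration $t\in\supp\hat\varphi$, which affects only constants. If all chains pass through $X$ at some step, we may insert $1_X$ there at the cost $O(\hbar^\infty)$.

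(ii) \emph{Moving the dividing surface.} Let $\Omega=\{\zeta>0\}$ and
\[
\chi=\int_\Omega|z\rangle\langle z|\frac{\ud z}{(2\pi\hbar)^d}\,,\qquad D=\chi(1)-\chi\,.
\]
Let $Y$ be the set of $z$ with $|H(z)-E|\le C\delta_0$ whose trajectory comes within $C\delta_0$ of $\cD$ during the time interval $[0,1]$. If this piece of trajectory keeps a distance $r$ from $\{\zeta=0\}$, then by \eqref{eq:kernel} $\chi$ and $\chi(1)$ act on $|z\rangle$ as the same constant, up to an error which decays rapidly in $r/\sqrt\hbar$. The moments of $\hat H-H(z)$ in the state $|z\rangle$ show that $\|G|z\rangle\|$ decays rapidly in $|H(z)-E|/[\sqrt\hbar(1+|\nabla H|)]$. Since $|\nabla H|^2\le C(1+|H|)$ and $V$ confines $q'$, the product $\|G|z\rangle\|\,\|D|z\rangle\|$ is integrable. Hence, in trace norm,
\begin{equation}\label{eq:GD}
GD=G1_YD1_Y+O(\hbar^\infty)=O(\hbar^{-d})\,.
\end{equation}
In the same way $GF$ and $G(\chi-\theta)$ are trace class. Now $\theta(1)-\theta=\int_0^1F(t)\ud t$, and $\tr[GA(t)P]$ is independent of $t$ whenever $GA$ is trace class. Taking $A=F$ and $A=\chi-\theta$ gives the exact identity
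\begin{equation}\label{eq:exact}
\langle N\rangle_\varphi=2\pi\tr[GDP]\,.
\end{equation}

(iii) \emph{Where chains go.} Let $B=\{\dist(z,K_E)\le\delta\}$ and $O_\pm=\{\pm q_0\ge L+1,\ \pm p_0\ge c\}$. We claim that there is a constant $m_*$ such that a chain $z_0,\dots,z_m$ with $z_0\in Y$ and $m=O(|\ln\hbar|)$ has two properties.

(a) If $m\ge m_*$ and $z_m\in Y$, the chain stays within $C\delta_0$ of $K$, and hence in $B$.

(b) If $z_m\notin O_+\cup O_-$, then $z_i\in B$ for all $i\le m-C|\ln\hbar|$.

To see this, fix a small neighborhood $\cN$ of $K_E$, and consider the first point of a chain outside $\cN$. If its index stays bounded as $\hbar\to0$, its limit points lie on trajectories through $\cD\setminus K$. If the index diverges, they have backward orbits in $\overline\cN$ and so lie on $W^u\setminus K$. By (A3) and compactness, a chain which leaves $\cN$ reaches $O_\pm$ within a bounded number of further steps. It stays there because $p_0$ is conserved in the channels. By (A3), $W^u\setminus K$ does not meet $\cD$, so such a chain can end in $Y$ only if $m$ is bounded.

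It remains to treat chains in $\cN$. Let $d^s_i$ and $d^u_i$ be the distances of $z_i$ from the stable and unstable manifolds of $K$. Normal hyperbolicity gives
\begin{equation}\label{eq:hyp}
d^s_i\le C\big(\ue^{-c(m-i)}d^s_m+\delta_0\big),\qquad d^u_i\le C\big(\ue^{-ci}d^u_0+\delta_0\big).
\end{equation}
By (A2) the two distances are comparable on $Y\cap\cN$, up to $C\delta_0$. Thus $d^u_0\le C(\ue^{-cm}d^s_m+\delta_0)$, which gives (b). If $z_m\in Y$ we also have $d^s_m\le C(\ue^{-cm}d^u_0+\delta_0)$, which gives (a). In both cases the energy drifts by only $O(m\delta_0)\ll\delta$.

(iv) \emph{Decay near the NHIM.} For $|m|\le m_0$ we have
\begin{equation}\label{eq:decay}
\|1_BU(m)1_B\|\le C\hbar^{-2\epsilon}\ue^{-\lambda|m|/2}.
\end{equation}
The rate and its origin in the uncertainty principle are those of \cite{NZ}. We give a proof for our non-smooth $K$.

By taking adjoints we may assume $m\ge0$. The operator $U(-m)1_BU(m)$ moves points by at most $\rho$. If we tile phase space with cubes of side $\rho$, only neighboring cubes are coupled. Up to a constant factor it therefore suffices to consider states in one cube, near some $y\in K_E$, where \eqref{eq:lin} applies. Let $x$ and $\xi$ be the linear forms dual to $e^u$ and $e^s$ which vanish on $TK$, so that $[\hat x,\hat\xi]=\ui\hbar$. Since $\rho^{1+\alpha}\le\delta$ for small $\kappa$, the right factor $1_B$ confines $\hat\xi$ to an interval of length $C\delta$. The left factor, pulled back by $\hat M_m$, confines $\hat x$ to an interval of length $C\delta\ue^{-\lambda m}$. The product of these two spectral projectors has Hilbert-Schmidt norm at most $C(\delta^2\ue^{-\lambda m}/\hbar)^{1/2}$. The error in \eqref{eq:lin} is smaller than this, and \eqref{eq:decay} follows.

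If all chains stay in $B$ for $m=O(m_1)$ steps, we insert $1_B$ after every $m_0$ steps. This makes a bounded number of blocks and yields a factor $\hbar^{-\eta}\ue^{-\lambda m/2}$.

(v) \emph{Removing the infinite time limit.} For $z\in O_\pm$ of bounded energy, $\ue^{-\ui t\hat H_\pm/\hbar}|z\rangle$ is a free Gaussian in $q_0$ which moves away from the interaction region. Hence
\begin{equation}\label{eq:cook}
\int_0^\infty\big\|(\hat H-\hat H_\pm)\ue^{-\ui t\hat H_\pm/\hbar}|z\rangle\big\|\,\ud t=O(\hbar^\infty)\,.
\end{equation}
By Cook's argument $|z\rangle$ lies, up to $O(\hbar^\infty)$, in the range of the wave operator of its channel. So $(P-\chi)|z\rangle=O(\hbar^\infty)$. The part of $U(m_1)1_Y$ which does not end in $O_\pm$ is bounded by (b) and (iv). For large $\kappa_1$ this gives
\[
\|(P-\chi(m_1))1_Y\|=\|(P-\chi)U(m_1)1_Y\|=O(\hbar^{\lambda\kappa_1/4})\,.
\]
Using \eqref{eq:GD}, \eqref{eq:exact} and $\chi(m+1)-\chi(m)=D(m)$, we obtain
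\begin{equation}\label{eq:split}
\langle N\rangle_\varphi=2\pi\tr[GQ]+2\pi\sum_{m=m_0}^{m_1-1}\tr[GDD(m)]+O(\hbar)\,,\qquad Q=D\chi(m_0)\,.
\end{equation}

(vi) \emph{The flux correlation at long times.} Let $R_I(r)$ be the Liouville measure of the $y\in K_E$ with $|\Phi^ty-y|\le r$ for some $t\in I$. For later use we include a time shift $j$. For integers $j,m\ge0$ with $C\le j+m=O(m_1)$, we claim
\begin{equation}\label{eq:corr}
\big|\tr[GU(j)DD(m)]\big|\le\hbar^{1-f-\eta}\,\ue^{-\lambda(m+j/2)}\,R_{j+\supp\hat\varphi}\big(C\delta\ue^{\mu\max(m,j)/2}\big)+O(\hbar^\infty)\,.
\end{equation}

We write the trace symmetrically as $\tr[GU(a)DU(-m)DU(b)]$, with $a+b=m+j$ and $|a-b|\le1$. A contributing closed path consists of two chains from $Y$ to $Y$ whose end points agree up to $C\delta_0$. The first has $m$ steps. The second has $m+j$ steps, with the step of duration $t$ due to $G$ in its middle. Both lie in $B$ by (a). (If $m<m_*$, the first does so because its end points are within $C\delta_0$ of $K$.)

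We project both chains onto $K_E$, where by \eqref{eq:rates} errors grow at most to $C\delta\ue^{\mu i}$ in $i$ steps. Consider the two points of the second chain which are $m/2$ steps from its ends. Both are within $C\delta\ue^{\mu m/2}$ of the midpoint of the first chain. They are also within $C\delta\ue^{\mu j/2}$ of $\Phi^{-j/2}y$ and $\Phi^{t+j/2}y$, respectively, where $y$ is the point at which the $G$ step starts. Therefore
\[
|\Phi^{t+j/2}y-\Phi^{-j/2}y|\le C\delta\ue^{\mu\max(m,j)/2}.
\]
As $K_E$ has codimension three and its Liouville measure is invariant, both ends of the $G$ step lie in a set $X\subset B$ of volume at most $C\delta^3R$, with $R$ as in \eqref{eq:corr}.

Since $X_H\ne0$ on $B$, \eqref{eq:kernel} gives $\int_{|t|<c}|\langle z|U(t)|z\rangle|\ud t\le C\sqrt\hbar$ there. The spectral measure of $|z\rangle$ thus gives weight $O(\sqrt\hbar)$ to each interval of length $\hbar$, and so
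\[
\|1_XG1_X\|_{\rm tr}\le\int_X\langle z|\,|G|\,|z\rangle\frac{\ud z}{(2\pi\hbar)^d}\le C\hbar^{1/2-d}\delta^3R\,.
\]
By (iv) the three propagators contribute $\hbar^{-\eta}\ue^{-\lambda(a+m+b)/2}$. This proves \eqref{eq:corr}. The same argument bounds $\tr[GU(j)D\chi]$ by the right hand side of \eqref{eq:corr} with $m=0$.

We now treat separately the times near $t=0$, which give the Thomas-Fermi term, and all other times, which give the oscillatory term.

\emph{The Thomas-Fermi term.---}
Let $\hat\varphi$ be supported in $|t|\le t_0$, where $t_0$ is below the shortest period in $K_E$. As $R\le C$, the sum in \eqref{eq:split} is $O(\hbar^{1-f-\eta})$. In
\begin{equation}\label{eq:trGQ}
\tr[GQ]=\int\langle z|GQ|z\rangle\frac{\ud z}{(2\pi\hbar)^d}
\end{equation}
only points near $Y$ in the shell $|H-E|\le\delta$ count. If $z$, $\Phi^1z$ and $\Phi^{m_0}z$ are further than $\rho$ from $\cD$, then $Q$ acts on $|z\rangle$, up to $O(\hbar^\infty)$, as the number $[1_\Omega(\Phi^1z)-1_\Omega(z)]1_\Omega(\Phi^{m_0}z)$. The other points fill a volume $O(\rho^2)$. There the integrand is $O(\rho)$, because only $|t|\le\rho$ contributes to $G$. Linearizing $H$ at $z$ gives
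\[
\langle z|G|z\rangle=\hbar\hat\varphi(0)\,\frac{\ue^{-(H-E)^2/(\hbar|\nabla H|^2)}}{\sqrt{\pi\hbar}\,|\nabla H|}+O(\hbar^{1-\eta})\,.
\]
The fraction is a normalized Gaussian in $H-E$, and outside a volume $O(\rho^2)$ the number above is constant across the shell. Finally, by (iii) and \eqref{eq:hyp}, replacing $m_0$ by $\infty$ affects only a part of the energy surface of measure $O(\ue^{-cm_0})$. Hence
\begin{equation}\label{eq:TF}
\langle N\rangle_\varphi=\frac{\hat\varphi(0)\mathcal F(E)+O(\hbar^c)}{(2\pi\hbar)^f}\,,\qquad
\mathcal F(E)=\int\delta(H-E)\,[1_\Omega\circ\Phi^1-1_\Omega]\lim_{t\to\infty}1_\Omega\circ\Phi^t\,\ud z\,.
\end{equation}
Here $\mathcal F$ is the classical reactive flux. Without recrossing it is the directional flux through $\cD$. We denote by $N_0(E)$ the average $\langle N\rangle_\varphi$ for a fixed real even $\hat\varphi$ of this kind which equals $1$ near $t=0$.

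\emph{The oscillatory term.---}
Now let $0\notin\supp\hat\varphi$. We make the standard assumption \cite{DG,CRR} that the set $\mathrm{Per}=\{(t,y):t\neq0,\ y\in K_E,\ \Phi^ty=y\}$ is \emph{clean} for $t$ near $\supp\hat\varphi$. By this we mean that it consists there of finitely many sets $\{T\}\times Z$, with $Z$ a smooth compact connected manifold, such that for $y\in Z$
\begin{equation}\label{eq:clean}
\ud H(v)=0\ \text{ and }\ \tau X_H+(\ud\Phi^T-1)v=0\quad\Longleftrightarrow\quad\tau=0\ \text{ and }\ v\in T_yZ\,.
\end{equation}
Non-degenerate periodic orbits are clean, and so are the resonant tori with non-vanishing curvature of \cite{BT,SWGW}. Cleanness implies
\begin{equation}\label{eq:cleanineq}
\dist\big((t,y),\mathrm{Per}\big)\le C|\Phi^ty-y|\,,\qquad y\in K_E\,,\quad t\in\supp\hat\varphi\,.
\end{equation}

Let $k\ge1$ be the largest dimension of the $Z$, with $k=1$ if there are none. Then $R(r)\le Cr^{2f-1-k}$. By \eqref{eq:corr} the $m$th term of the sum in \eqref{eq:split} is at most
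\[
\hbar^{(1-k)/2-\eta}\,\ue^{-[\lambda-(2f-1-k)\mu/2]m}.
\]
Since $\lambda>(f-1)\mu$ and $m\ge m_0$, the sum is $O(\hbar^{(1-k)/2+c})$ for small $\epsilon$.

It remains to evaluate \eqref{eq:trGQ}, which we do with coherent states as in \cite{CRR}. We may assume that $\supp\hat\varphi$ contains at most one period $T$. As $Q$ moves points by at most $\rho$, only those $(t,z)$ contribute for which $z$ is within $\rho$ of $Y$ and $|\Phi^tz-z|\le\rho$. Running through this loop several times and applying (a), with $\rho$ in place of $\delta_0$, shows that $z$ is within $\rho$ of $K_E$. By \eqref{eq:cleanineq} we can then write $z=y+v$ and $t=T+\tau$, with $y$ in some $Z$, $v\perp T_yZ$, and $|v|,|\tau|\le\rho$.

We linearize all propagators about the orbit of $y$ by \eqref{eq:lin}. We also replace $\Omega$ near $\Phi^jy$, $j=0,1,m_0$, by its tangent half space. This alters a volume $O(\rho^{2d+\alpha})$, and so costs $O(\hbar^{\alpha/2-C\kappa})$ in norm. Then we rescale $v$ and $\tau$ by $\sqrt\hbar$, which sets $\hbar=1$ in the linear problem.

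For a half space $\ell>0$, with $\ell$ a linear form of unit norm, $\chi$ equals $\Theta(\hat\ell)$, where
\begin{equation}\label{eq:Theta}
\Theta(\ell)=\frac1{\sqrt\pi}\int_{-\infty}^\ell\ue^{-s^2}\ud s=\frac12+\frac1{2\pi\ui}\,\mathrm{p.v.}\!\int\ue^{\ui s\ell-s^2/4}\frac{\ud s}{s}\,.
\end{equation}
By (A2) we can scale $e^u$ and $e^s$ so that $\ud\zeta/|\ud\zeta|=x-\beta\xi$ on $K$, with a continuous function $\beta>0$. We define $u_t(y)$ by $\ud\Phi^te^u(y)=\ue^{u_t(y)}e^u(\Phi^ty)$. Then $u_t\ge\lambda t-C$ for $t\geq0$, and $u:=u_T(y)$ is the instability exponent of the periodic orbit in the reaction direction. The linearization of $Q$ is
\[
Q_y=[\Theta(\hat\ell_1)-\Theta(\hat\ell_0)]\,\Theta(\hat\ell_{m_0})\,,\qquad\ell_j=\ue^{u_j}x-\beta_j\ue^{-u_j}\xi\,,\qquad\beta_j=\beta(\Phi^jy)\,.
\]
The rescaled domain of integration has volume $O(\hbar^{-C\kappa})$. Hence, with $S=\oint p\,\ud q$, the contribution of $Z$ to $\tr[GQ]$ is
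\begin{equation}\label{eq:local}
\hbar^{(1-\dim Z)/2}\,\ue^{\ui S/\hbar}\Big(\hat\varphi(T)\int_Z\cL_y(Q_y)\,\ud y+O(\hbar^{\alpha/2-C\kappa})\Big)\,,
\end{equation}
where
\[
\cL_y(A)=(2\pi)^{-d-1}\int_{(T_yZ)^\perp}\!\ud v\int\ud\tau\,\langle v|\mathsf T_{\tau X_H}\hat M_TA|v\rangle\,.
\]
We have extended these integrals to infinity. This is allowed because by \eqref{eq:Theta} $Q_y$ is a superposition, with Gaussian weights, of the translations $\mathsf W(a,b)=\ue^{\ui(a\hat x+b\hat\xi)}$. For each of them the $\tau$ integral is a Gaussian in $v$, and by \eqref{eq:clean} it decays in all directions transverse to $T_yZ$.

The same calculation with a smooth observable in place of $Q$ gives the ordinary trace formula \cite{DG,CRR}. So $\cL_y(1)\ud y$ is the amplitude of that formula, and in particular it is invariant under the flow. The operator $\hat M_T$ is the product of a part acting along $K$ and a dilation, whose trace is $1/(2\sinh(|u|/2))$. Thus
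\begin{equation}\label{eq:A}
\cL_y(1)\,\ud y=\frac{\ud\mathcal A_Z(y)}{2\sinh(|u|/2)}\,,
\end{equation}
where $\ud\mathcal A_Z$ is the trace formula amplitude of the activated complex, including its Maslov phase.

We next compute $\cL_y(Q_y)/\cL_y(1)$ exactly. Translations along $T_yZ$ commute with $\hat M_T$ and $\mathsf T_{\tau X_H}$. The $v$ integral in $\cL_y(1)$ is therefore an integral over $\mathbb R^{2d}/T_yZ$, and is unchanged when the operator is conjugated by any translation. The operator $\mathsf W(a,b)$ commutes with $\mathsf T_{\tau X_H}$, because $X_H$ is tangent to $K$, and
\[
\mathsf W(a,b)^{-1}\hat M_T\mathsf W(a,b)=\ue^{\ui ab\sinh u}\,\hat M_T\,\mathsf W\big((1-\ue^u)a,(1-\ue^{-u})b\big)\,.
\]
Since $(1-\ue^u)(1-\ue^{-u})=-4\sinh^2(u/2)$, it follows that
\begin{equation}
\cL_y(\mathsf W(a,b))=\ue^{\ui\Gamma ab/2}\cL_y(1)\,,\qquad\Gamma=\coth(u/2)\,.
\end{equation}
Combining this with $\mathsf W(a,b)\mathsf W(a',b')=\ue^{-\ui(ab'-ba')/2}\mathsf W(a+a',b+b')$, we get
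\[
\ue^{-(s^2+s'^2)/4}\cL_y\big(\ue^{\ui s\hat\ell_j}\ue^{\ui s'\hat\ell_m}\big)=\ue^{-A_js^2-A_ms'^2-\ui\Xi ss'}\cL_y(1)\,,
\]
where
\[
A_j=\tfrac14+\tfrac{\ui}2\Gamma\beta_j\,,\qquad
\Xi=\tfrac12\big[(\Gamma+1)\beta_j\ue^{u_m-u_j}+(\Gamma-1)\beta_m\ue^{u_j-u_m}\big]\,.
\]
We insert this into \eqref{eq:Theta}. The terms with a single integral vanish by parity, which leaves
\begin{equation}\label{eq:arsinh}
\frac{\cL_y(\Theta(\hat\ell_j)\Theta(\hat\ell_m))}{\cL_y(1)}
=\frac14+\frac{\ui}{4\pi^2}\iint\ue^{-A_js^2-A_ms'^2}\frac{\sin(\Xi ss')}{ss'}\,\ud s\,\ud s'
=\frac14+\frac{\ui}{2\pi}\operatorname{arsinh}\frac{\Xi}{2\sqrt{A_j}\sqrt{A_m}}\,.
\end{equation}
For the last step, note that the $\Xi$ derivative of the double integral is Gaussian and equals $2\pi(4A_jA_m+\Xi^2)^{-1/2}$.

For $m=m_0$ and $j=0,1$, the number $\Xi$ has the sign of $T$ and $|\Xi|\ge c\hbar^{-\lambda\kappa}$. So we may use $\operatorname{arsinh}\varsigma=\ln2\varsigma+O(|\varsigma|^{-2})$ for $\operatorname{Re}\varsigma>0$. In the difference of the cases $j=1$ and $j=0$ the dependence on $m_0$ cancels, and
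\begin{equation}\label{eq:cobound}
\frac{\cL_y(Q_y)}{\cL_y(1)}=\frac{\sign T}{2\pi\ui}\big[u_1(y)+g(y)-g(\Phi^1y)\big]+O(\hbar^c)\,,\qquad g=\ln\beta-\tfrac12\ln\big(\tfrac14+\tfrac{\ui}2\Gamma\beta\big)\,.
\end{equation}
Here we used that $\Gamma$ is constant along the orbit. The two terms with $g$ cancel on integration over $Z$, because $\cL_y(1)\ud y$ is invariant. For the same reason, and because $u_{t+t'}=u_t+u_{t'}\circ\Phi^t$, the integral of $u_t$ is linear in $t$. We may thus replace $u_1$ by $u/T$. All dependence on the dividing surface has now disappeared, and \eqref{eq:split}, \eqref{eq:local}, \eqref{eq:A} and \eqref{eq:cobound} give our main result.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume (A1)--(A3). Let $0\notin\supp\hat\varphi$, and let the periodic sets in $K_E$ with periods near $\supp\hat\varphi$ be clean and of dimension at most $k$, where $k\ge1$. Then for some $c>0$}
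\begin{equation}\label{eq:main}
\langle N\rangle_\varphi=\sum_{(T,Z)}\hat\varphi(T)\,N_{T,Z}+O\big(\hbar^{(1-k)/2+c}\big)\,,\qquad
N_{T,Z}=\hbar^{(1-\dim Z)/2}\,\frac{\ue^{\ui S/\hbar}}{\ui T}\int_Z\frac{u/2}{\sinh(u/2)}\,\ud\mathcal A_Z\,.
\end{equation}

Since $\langle n\rangle_\varphi=-\langle N\rangle_{\varphi'}/\hbar$, the formula for $n(E)$ follows on multiplying each term by $\ui T/\hbar$.

Consider the $r$th repetition of a non-degenerate orbit $\gamma$ with period $T_\gamma$, action $S_\gamma$, exponent $u_\gamma$, and linearized Poincar\'e map $M_\gamma$ within $K_E$. The total amplitude is Gutzwiller's, $\int\ud\mathcal A=T_\gamma\ue^{-\ui\pi\sigma_{\gamma,r}/2}/(2\pi|\det(1-M_\gamma^r)|^{1/2})$, with Maslov index $\sigma_{\gamma,r}$. Adding the terms with $T=\pm rT_\gamma$ gives
\begin{equation}\label{eq:gutz}
n_{\gamma,r}(E)=\frac{T_\gamma}{\pi\hbar}\;\frac{ru_\gamma/2}{\sinh(ru_\gamma/2)}\;\frac{\cos(rS_\gamma/\hbar-\pi\sigma_{\gamma,r}/2)}{\sqrt{|\det(1-M_\gamma^r)|}}\,.
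\end{equation}

A resonant torus contributes its Berry-Tabor term times the mean of $(u/2)/\sinh(u/2)$ over the torus. For a normal form, $u=\lambda(\mathbf J)T$ is constant on the torus with actions $\mathbf J$, and we recover the formula of \cite{SWGW}. (Their correction $I_1$ is absent because our Weyl symbol has no term of order $\hbar$.) The torus terms are of order $\hbar^{-(f+1)/2}$, whereas \eqref{eq:gutz} is of order $\hbar^{-1}$. For $f\ge2$ the breakup of the tori therefore changes even the order of magnitude of the oscillations.

\emph{The sum over all periods.---}
To resolve $N(E)$ on finer scales we need control of long orbits. We assume that all periodic sets are clean. We consider two cases: either they are all isolated orbits ($k=1$), or the complex is integrable with curvature bounded away from zero ($k=f$). In addition we assume the following for all $T\ge1$.

(B1) $R_{[t_0,T]}(r)\le C\ue^{\nu T}r^{2f-1-k}$ for all $r>0$, where $\nu\ge0$ and $\lambda>(2f-1-k)\mu+2\nu$.

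(B2) For times in $[t_0,T]$, the constant in \eqref{eq:cleanineq}, the total volume of the $Z$, and the inverse radius of a tubular neighborhood of $\mathrm{Per}$ are at most $\ue^{CT}$.

The sum of the $|N_{T,Z}|$ with $\dim Z=k$ then converges exponentially. Indeed, the damping factor is at most $CT\ue^{-\lambda T/2}$. For tori the remaining sum grows polynomially, as in \cite{SWGW}. For isolated orbits, each repetition contributes at least $cr^{2f-2}/|\det(1-M)|$ to $R(r)$ as $r\to0$, where $M$ is its Poincar\'e map, and at most $CT$ repetitions overlap. So (B1) gives $\sum|\det(1-M)|^{-1}\le CT\ue^{\nu T}$ for periods below $T$. As $|\det(1-M)|\le C\ue^{(f-1)\mu T}$, the terms with periods in $[T,T+1]$ sum to at most $CT^2\ue^{[\nu+(f-1)\mu/2-\lambda/2]T}$.

Now let $\hat\psi$ be real, even, smooth, compactly supported and equal to $1$ near $0$. Let $\Delta=\hbar^b$ with any $b>1$, and put $N_\Delta(E)=\int\psi((E'-E)/\Delta)N(E')\ud E'/\Delta$. This is \eqref{eq:avg} with $\hat\varphi(t)=\hat\psi(t\Delta/\hbar)$. We subtract $N_0$ and cut the remaining time integral smoothly into $O(\hbar^{1-b})$ pieces of unit length. Negative times give the complex conjugates of positive ones. The piece at $t\approx j$ is, up to a phase, $2\pi\tr[GU(j)DP]$, where the $\hat\varphi$ defining $G$ has support and derivatives bounded uniformly in $j$. We choose $\kappa'\ll\kappa$, before fixing $\epsilon$, and distinguish three ranges.

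For $j\le\kappa'|\ln\hbar|$ the proof of Theorem 1 applies. The period enters its error terms only through derivatives of $\Phi^t$, through $R$, and through the quantities in (B2). All of these are bounded by $\ue^{Cj}\le\hbar^{-C\kappa'}$, so the error keeps its form with a smaller $c$. Sets with $\dim Z<k$ are absorbed in it.

For $\kappa'|\ln\hbar|<j\le m_1+C$ we replace $P$ by $\chi+\sum_{0\le m<m_1}D(m)$, using (v). Summing \eqref{eq:corr} over $m$ and using (B1) bounds the piece by
\[
\hbar^{(1-k)/2-\eta}\,\ue^{-[\lambda-(2f-1-k)\mu-2\nu]j/2}+O(\hbar)\,.
\]
These pieces add up to $O(\hbar^{(1-k)/2+c})$.

For $t\ge m_1$, step (v) shows that up to $O(\hbar^{\lambda\kappa_1/4})$ the states $U(t)1_Y$ are outgoing in the channels. On them $P$ acts as $0$ or $1$, and by \eqref{eq:cook} they never return to $Y$. Hence $\|1_YPU(t)1_Y\|=O(\hbar^{\lambda\kappa_1/4})$ uniformly in $t$. By \eqref{eq:GD} the remaining pieces add up to $O(\hbar^{\lambda\kappa_1/4-d-b})$, which is negligible for large $\kappa_1$.

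The exponential convergence allows us to complete the series obtained from the first range. This proves the following.

\medskip\noindent\textbf{Theorem 2.} \emph{In either of the two cases above, assume (A1)--(A3), (B1) and (B2). Then for $\Delta=\hbar^b$ with any $b>1$,}
\begin{equation}\label{eq:full}
N_\Delta(E)=N_0(E)+\sum_{(T,Z):\,\dim Z=k}N_{T,Z}+O\big(\hbar^{(1-k)/2+c}\big)\,,
\end{equation}
\emph{where the sum runs over all periods $T\ne0$ and converges absolutely.}
\medskip

The additional conditions always hold for $f=1$. They also hold for a harmonic complex with Diophantine frequencies, and for an integrable complex with $f=2$ and non-vanishing curvature whose two normal modes have Diophantine rotation numbers. In these cases the linearized flow on $K$ and the inverse small denominators grow polynomially in $T$, so $\mu$ and $\nu$ can be taken arbitrarily small.

\emph{Example.---}
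We consider a barrier coupled to the H\'enon-Heiles system \cite{HH},
\begin{equation}
V=V_0(q')-\Lambda(q')^2\,w(q_0)\,,\qquad V_0=\tfrac12(q_1^2+q_2^2)+q_1^2q_2-\tfrac13q_2^3\,,
\end{equation}
with $H_c=0$ and $0<E<E_1<1/6$. Outside the central well $\{V_0\le E_1\}$ we modify $V_0$ so that it exceeds $E_1$ and is quadratic at infinity. The function $w$ is smooth and even, equals $q_0^2/2+O(q_0^4)$ near $0$, is non-decreasing for $q_0>0$, and is constant for $q_0\ge L$. The barrier frequency $\Lambda$ is any smooth function which is constant for large $|q'|$ and has $\min\Lambda>1$.

The activated complex is $q_0=p_0=0$, and it carries the H\'enon-Heiles flow. We take $\zeta=q_0$. The force $\Lambda^2w'(q_0)$ never points towards $q_0=0$, which gives (A3). The slope $\varrho=\delta p_0/\delta q_0$ of $E^u$ solves
\begin{equation}\label{eq:ricc}
\dot\varrho=\Lambda(q'(t))^2-\varrho^2
\end{equation}
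and stays between $\min\Lambda$ and $\max\Lambda$. By time reversal the slope of $E^s$ is negative and obeys the same bounds in modulus. This gives (A2) and $\lambda=\min\Lambda$.

The Hessian $V_0''$ has eigenvalues $1\pm2|q'|$, and $|q'|<1$ in the well. Hence
\[
\frac{\ud}{\ud t}\big(|\delta q'|^2+|\delta p'|^2\big)=2\,\delta p'\cdot(1-V_0'')\delta q'\le2\big(|\delta q'|^2+|\delta p'|^2\big)\,.
\]
We can thus take $\mu=1$, and (A1) holds for all $0<E<1/6$.

Whenever the orbits with periods near $\supp\hat\varphi$ are non-degenerate, $\langle n\rangle_\varphi$ is therefore given by the terms \eqref{eq:gutz}, with $u_\gamma=\oint_\gamma\varrho\,\ud t$ for the positive periodic solution of \eqref{eq:ricc}. This includes the predominantly chaotic regime near $E=1/6$. The derivation in \cite{SWGW} does not apply to this system at any energy, since the bath frequencies are in $1{:}1$ resonance.

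\emph{Conclusions.---}
We have proved that the oscillations of the exact cumulative reaction probability are given by the periodic orbits of the activated complex, whether or not it is integrable. The only information needed about the reaction direction is one Floquet exponent per orbit. For $u\to0$ the terms reduce to those of the density of states of the complex. For integrable complexes satisfying (B1) and (B2), Theorem 2 shows that the complete series of \cite{SWGW} describes the exact $N(E)$, at resolutions far below the level spacing of the complex.

Several questions remain open. We have not optimized the exponent $c$, and we have computed $N_0$ only to leading order. We do not know whether (B1) and (B2) hold for a typical mixed system, for which we have only Theorem 1. Some smoothing remains in \eqref{eq:full}, as our assumptions allow other trapped regions whose resonances may be narrower than any power of $\hbar$. Finally, bifurcating orbits and energies at or below the saddle call for uniform approximations and are not covered here.

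\end{document}
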